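\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of equidistribution under $\prod\SO(n_i,1)$]
{A short proof of the equidistribution of expanding smooth curves
under a product of $\SO(n,1)$'s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shin's theorem on the equidistribution in $L/\Gamma$
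of a smooth curve expanded by a diagonal flow in
$G=\prod_{i=1}^k\SO(n_i,1)\subset L$, under the original hypotheses.
We keep the framework of Ratner's theorem and linearization and replace the two
long steps. The expansion estimate for shrinking arcs is reduced by compactness
to a property of highest weight vectors of $\mathfrak{sl}_2$. The obstructions
are handled by one observation: a vector that stays bounded in three directions
in general position has a shortest vector in its orbit. Neither Kempf's
instability theory nor a classification of stabilizers is needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A diagonal flow stretches a curve in a finite volume homogeneous space, and one
would like to know when the stretched curves become equidistributed. Shah took
up this question in connection with geodesic flows on hyperbolic manifolds
\cite{ShahAnalytic,ShahSmooth} and with Dirichlet's theorem
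\cite{ShahDirichlet}. It is harder for differentiable curves than for analytic
ones, because the available tools require polynomial-like behaviour, which a
differentiable curve shows only on arcs that shrink with time. Shin \cite{Shin}
overcame this difficulty for products of the groups $\SO(n,1)$, with an
arbitrary expansion rate in each factor. Our purpose is to give a simpler proof
of that theorem.

\subsection{Main result}
We use the setting of \cite{Shin}. Let $G=\prod_{i=1}^kG_i$, where $n_i\ge2$ and
$G_i=\SO(n_i,1)$ is the identity component of the orthogonal group of the form
$2x_0x_{n_i}-x_1^2-\dots-x_{n_i-1}^2$. Suppose that $G$ is a Lie subgroup of a
connected Lie group $L$, that $\Gamma$ is a lattice in $L$, and that the
$G$-orbit of $x_0=e\Gamma$ is dense in $X=L/\Gamma$. Put
$D_i=\operatorname{diag}(1,0,\dots,0,-1)\in\Lie(G_i)$ and
\[
 a(t)=\exp\Bigl(t\sum_{i=1}^k\zeta_iD_i\Bigr),\qquad
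 \zeta_1\ge\dots\ge\zeta_k=1,\qquad A=\{a(t):t\in\R\}.
\]
The connectedness of $L$, the base point and the form of $a(t)$ are the
normalizations made in \cite[\S1.2]{Shin}. Let $P^-=\prod_iP_i^-$ be the group
of those $g\in G$ for which $a(t)ga(-t)$ converges as $t\to\infty$. We write
$\cI:G\to P^-\backslash G$ and
$\cI_i:G_i\to P_i^-\backslash G_i\cong\mathbb S^{n_i-1}$ for the projections.

All representations are real and finite-dimensional. For a representation $V$ of
$G$, let $V^{0-}$ be the space of vectors $v$ such that $a(t)v$ converges as
$t\to\infty$. It is $P^-$-invariant, and it is the sum of the eigenspaces of
$\sum_i\zeta_iD_i$ with eigenvalue at most $0$.

Let $\mathscr H$ be the set of closed connected subgroups $H\ne L$ such that
$H\cap\Gamma$ is a lattice in $H$ and the $H$-invariant probability measure
$\mu_H$ on $Hx_0$ is ergodic for a nontrivial $\Ad_L$-unipotent one-parameter
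subgroup of $H$. This set is countable \cite[Theorem~1.1]{Ratner}. The group $L$
acts through $\Ad$ on $V_L=\bigoplus_{j\ge1}\bigwedge^j\Lie(L)$. For
$H\in\mathscr H$ choose $0\ne p_H\in\bigwedge^{\dim H}\Lie(H)$ and set
\[
 \Delta_H=\{g\in G:gp_H\in V_L^{0-}\}.
\]
The stabilizer of $p_H$ in $G$ is
$N^1_G(H)=\{g\in N_G(H):\det(\Ad\,g|_{\Lie(H)})=1\}$. A group $H\in\mathscr H$
is said to belong to $\mathscr H_0$ if $\Delta_H\neq\varnothing$, the orbit
$Gp_H$ is closed and is not a point, and the center of $N_G^1(H)^\circ$ contains
no nontrivial connected $\R$-split torus. Finally, let $I=[0,1]$, let $|\cdot|$
be Lebesgue measure, and let $\mu_L$ be the $L$-invariant probability measure
on $X$.

\begin{thm}[{Shin \cite[Theorem~1.1]{Shin}}]\label{thm:main}
Let $\psi=(\psi_i)_{i=1}^k:I\to G$ be continuous. Assume that $\cI\circ\psi$ is
of class $C^l$ for an integer $l\ge2\zeta_1$, that each derivative
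$(\cI_i\circ\psi_i)'$ is nonzero almost everywhere, and that
\begin{equation}\label{eq:avoid}
 |\psi^{-1}(\Delta_H)|=0\qquad\text{for every }H\in\mathscr H_0.
\end{equation}
Then
\[
 \lim_{t\to\infty}\int_0^1f(a(t)\psi(s)x_0)\,ds=\int_Xf\,d\mu_L
 \qquad\text{for every }f\in C_c(X).
\]
\end{thm}

We also recover the local statement \cite[Theorem~1.5]{Shin}, from which
Theorem~\ref{thm:main} follows by averaging. Define
\[
 E=\{0,1\}\ \cup\ \bigcup_{i=1}^k\{s\in I:(\cI_i\circ\psi_i)'(s)=0\}\ \cup
 \bigcup_{H\in\mathscr H,\ Gp_H\ne\{p_H\}}\psi^{-1}(\Delta_H).
\]

\begin{thm}[Shrinking arcs]\label{thm:local}
Under the hypotheses of Theorem~\ref{thm:main}, the set $E$ is null. If
$s_n\to s_0\in I\setminus E$ and $t_n\to\infty$, then
\[
 \lim_{n\to\infty}\int_0^1f\bigl(a(t_n)\psi(s_n+\eta e^{-t_n/2})x_0\bigr)\,d\eta
 =\int_Xf\,d\mu_L\qquad\text{for every }f\in C_c(X).
\]
\end{thm}

\subsection{Reduction to the expanding horospherical subgroup}
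Let $\fn_i\subset\Lie(G_i)$ be the $1$-eigenspace of $\operatorname{ad}D_i$. The
algebra $\fn=\bigoplus_i\fn_i$ is abelian, and $N=\exp\fn$ is the horospherical
subgroup expanded by $a(t)$. The map $(p,Z)\mapsto p\exp Z$ is a diffeomorphism
from $P^-\times\fn$ onto an open subset of $G$. So for $s$ near a given
$s_0\in I\setminus E$ we can write
\begin{equation}\label{eq:chart}
 \psi(s)=p(s)\exp(\varphi(s))\psi(s_0),\qquad p(s_0)=e,\quad\varphi(s_0)=0,
\end{equation}
with $p(s)\in P^-$ and $\varphi(s)\in\fn$ continuous in $s$. The curve $\varphi$
is $\cI\circ\psi$ read in a product of charts of the spheres. Hence it is $C^l$,
and
\begin{equation}\label{eq:Y}
 Y:=\varphi'(s_0)=Y_1+\dots+Y_k,\qquad 0\ne Y_i\in\fn_i .
\end{equation}
The factor $p(s)$ will have no effect on the limit; see \S\ref{sec:local}.

\subsection{Related results}
The case of one factor is due to Shah \cite{ShahAnalytic,ShahSmooth}. Analytic
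curves were treated by L.~Yang \cite{LYang} for $\SO(n,1)^k$ and by P.~Yang
\cite{PYang} for general semisimple groups. The method of approximating shrinking
arcs by polynomials comes from \cite{ShahSmooth} and from the work of Shah and
P.~Yang \cite{ShahPYang} on $\mathrm{SL}(n,\R)$. We know of no proof of
Theorem~\ref{thm:main} other than Shin's, and we take from it the general plan
and the scale $e^{-t/2}$.

That an orbit containing a shortest vector is closed is a theorem of Kempf and
Ness \cite{KempfNess}, extended to real groups by Richardson and Slodowy
\cite{RS}; we include the few lines of proof. To find a shortest vector we flow
down a sum of Busemann functions, a device familiar from the barycenter of Douady
and Earle \cite{DE}; see also \cite{KLM}. Convexity on symmetric spaces has been
applied to linear problems of homogeneous dynamics in
\cite{RichardShah,SolanTamam}.

\subsection{Organization and outline of the proof}
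From homogeneous dynamics we quote the same three general results as
\cite{Shin}: non-divergence, Ratner's theorem and linearization
(Theorems~\ref{thm:DM}, \ref{thm:Ratner} and~\ref{thm:lin}). No result of
\cite{Shin}, or of the other papers on curves mentioned above, is used.

Section~\ref{sec:poly} proves that the translated arcs cannot uniformly contract
a vector of a representation. In \cite[\S2]{Shin} this rests on a weight estimate
derived from a lemma of Shah and L.~Yang \cite{ShahLYang}, followed by an
induction that controls the higher Taylor coefficients. We pass to a limit first.
The higher coefficients then drop out, and only a vector annihilated by $Y$ has
to be examined.

Section~\ref{sec:nondiv} shows that limit measures have total mass one and have
unipotent invariance. We prove invariance modulo a normal subgroup, so that one
computation serves at both the beginning and the end of the measure
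classification.

Section~\ref{sec:equi} contains the main simplification, which is the proof that
$E$ is null. In \cite[\S\S4.1--4.2]{Shin} there are two cases. Closed orbits
$Gp_H$ are treated by classifying the stabilizers and computing $\Delta_H$ on each
Bruhat cell. The other orbits are treated by Kempf's instability theory
\cite{Kempf} and an adaptation of an inequality from \cite{ShahPYangDeg}. We
replace both cases by Proposition~\ref{prop:three}, which shows that if $G$ moves
$p_H$ and $\Delta_H$ contains three points in general position, then
$H\in\mathscr H_0$. Shin's analysis also describes $\cI(\Delta_H)$ in terms of
M\"obius embeddings of spheres. That description is not part of
Theorem~\ref{thm:main}, and we neither use nor reprove it.

\section{Polynomial approximation and linear dynamics}\label{sec:poly}

\subsection{Taylor polynomials}
Fix $s_0\in I\setminus E$ and sequences $s_n\to s_0$ and $t_n\to\infty$. Let
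$\varphi$ and $Y$ be as in \eqref{eq:chart} and \eqref{eq:Y}. Discarding finitely
many $n$, we may define
\[
 R_n(h)=\sum_{j=1}^l\frac{\varphi^{(j)}(s_n)}{j!}h^j,\qquad
 g_n=\exp(\varphi(s_n))\psi(s_0),\qquad
 \Theta_n(\eta)=a(t_n)\exp\bigl(R_n(\eta e^{-t_n/2})\bigr)g_n
\]
for $h,\eta\in\R$. Then $g_n\to\psi(s_0)$, and $R_n$ converges coefficientwise to
a polynomial $R(h)=hY+O(h^2)$ with values in $\fn$. Let $\mu_n$ be the image of
Lebesgue measure on $I$ under $\eta\mapsto\Theta_n(\eta)x_0$. Our task is to prove
the following, which is done in \S\ref{sec:polyproof}.

\begin{thm}\label{thm:poly}
The measures $\mu_n$ converge to $\mu_L$ in the weak-$*$ topology.
\end{thm}

\subsection{Expansion in linear representations}
Let $V$ be a representation of $G$, with any norm. The next statement corresponds
to \cite[Proposition~2.2]{Shin}.

\begin{prop}\label{prop:expansion}
There is $c>0$ such that, for all large $n$,
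\[
 \sup_{\eta\in I}\norm{\Theta_n(\eta)v}\ge c\norm v\qquad\text{for every }v\in V.
\]
\end{prop}

The $D_i$ are simultaneously diagonalizable on $V$. We call $\lambda\in\R^k$ a
\emph{weight of} $v\in V$ if $v$ has a nonzero component in the joint eigenspace
on which each $D_i$ acts by $\lambda_i$. An element of $\fn_i$ raises $\lambda_i$
by one and leaves the other coordinates unchanged. In particular, $\fn$ acts
nilpotently.

The bracket of the matrix $Y_i$ with its transpose is a positive multiple of
$D_i$. So for $1\le m\le k$ the sums $Y_1+\dots+Y_m$ and $2(D_1+\dots+D_m)$ are
the raising element and the neutral element of an $\mathfrak{sl}_2$-triple. We
need two standard facts about a representation of $\mathfrak{sl}_2$ with raising
element $\mathsf e$ and neutral element $\mathsf h$:
\begin{enumerate}
\item[(a)] $\ker\mathsf e$ is spanned by eigenvectors of $\mathsf h$ with
nonnegative eigenvalues;
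\item[(b)] the eigenvalues of $\mathsf h$ are integers, and $\mathsf e^{\,j}$ is
injective on the $(-j)$-eigenspace for each $j\ge0$.
\end{enumerate}
The use of partial sums in the next proof is borrowed from
\cite[Proposition~2.4]{Shin}.

\begin{lem}\label{lem:weight}
Every nonzero $w\in V$ with $Yw=0$ has a weight $\lambda$ such that
$\sum_i\zeta_i\lambda_i\ge\sum_i\lambda_i$.
\end{lem}

\begin{proof}
Put $w_k=w$. For $m=k,\dots,1$, let $\lambda_m$ be the smallest eigenvalue of
$D_m$ that occurs in $w_m$, and let $w_{m-1}\ne0$ be the corresponding component
of $w_m$. Then
\[
 (Y_1+\dots+Y_m)w_m=0\qquad(1\le m\le k).
\]
Indeed, this holds for $m=k$. Since $Y_m$ raises the eigenvalues of $D_m$ and
$Y_1,\dots,Y_{m-1}$ preserve them, the equation for $m-1$ is the component of the
equation for $m$ in the $\lambda_m$-eigenspace of $D_m$.

The vector $w_0$ is the component of weight $\lambda=(\lambda_1,\dots,\lambda_k)$
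of every $w_m$. So $\lambda$ is a weight of $w$, and (a) gives
$\lambda_1+\dots+\lambda_m\ge0$ for all $m$. As $\zeta_k=1$,
\[
 \sum_{i=1}^k(\zeta_i-1)\lambda_i
 =\sum_{m=1}^{k-1}(\zeta_m-\zeta_{m+1})(\lambda_1+\dots+\lambda_m)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
Suppose not. Along a subsequence there are then unit vectors $v_n$ such that
$\sup_{\eta\in I}\norm{\Theta_n(\eta)v_n}\to0$ and $g_nv_n\to v\ne0$. Expand
\[
 \exp(R_n(h))g_nv_n=\sum_jh^ju_{n,j},\qquad \exp(R(h))v=\sum_jh^ju_j .
\]
These polynomials have bounded degree, and $u_{n,j}\to u_j$. The polynomials
$\Theta_n(\eta)v_n$ tend to $0$ uniformly on $I$, so their coefficients
$e^{-jt_n/2}a(t_n)u_{n,j}$ tend to $0$. Therefore, for each $j\geq 0$,
\begin{equation}\label{eq:small}
 \sum_i\zeta_i\lambda_i<j/2\qquad\text{for every weight $\lambda$ of $u_j$.}
\end{equation}

Let $b$ be the largest eigenvalue of $D=D_1+\dots+D_k$ that occurs in $v$, and let
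$v'$ be the corresponding component of $v$. Take the largest $j\ge0$ for which
$w=Y^jv'$ is nonzero. Then $Yw=0$. Also $j\ge-2b$: this is trivial if $b\ge0$, and
follows from (b) if $b<0$.

The coefficient of $h^j$ in the operator $\exp(R(h))$ is $Y^j/j!$ plus a linear
combination of products of fewer than $j$ elements of $\fn$. Each element of $\fn$
raises the eigenvalues of $D$ by one. Hence $w/j!$ is the component of $u_j$ in
the $(b+j)$-eigenspace of $D$. The weight $\lambda$ of $w$ provided by
Lemma~\ref{lem:weight} is thus a weight of $u_j$, and
\[
 \sum_i\zeta_i\lambda_i\ge\sum_i\lambda_i=b+j\ge j/2 .
\]
This contradicts \eqref{eq:small}.
\end{proof}

\section{Non-divergence and unipotent invariance}\label{sec:nondiv}

\subsection{Non-divergence}
Fix a norm on $V_L$. Let $\mathcal P_d$ be the set of continuous maps
$\Theta:\R\to L$ such that $\Ad\circ\Theta$ is a polynomial of degree at most $d$.
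All the $\Theta_n$ belong to $\mathcal P_d$ for $d=l\dim L$. We use the
non-divergence theorem of Dani and Margulis in the form given in
\cite[Theorems~2.1 and~2.2]{Shah96}; for the discreteness assertion see
\cite[Theorem~3.4]{DM}.

\begin{thm}\label{thm:DM}
There is a finite union $\Sigma\subset V_L\setminus\{0\}$ of $\Gamma$-orbits,
closed and discrete in $V_L$, with the following property. Given $d\ge1$ and
$\alpha,\varepsilon>0$, there is a compact set $C\subset X$ such that every
$\Theta\in\mathcal P_d$ satisfies at least one of the following:
\begin{enumerate}
\item $\sup_{\eta\in I}\norm{\Theta(\eta)v}<\alpha$ for some $v\in\Sigma$;
\item $|\{\eta\in I:\Theta(\eta)x_0\in C\}|\ge1-\varepsilon$.
\end{enumerate}
\end{thm}

The set $\Sigma$ is bounded away from $0$. By Proposition~\ref{prop:expansion},
there is $\alpha>0$ such that (1) fails for $\Theta_n$ whenever $n$ is large. So
the sequence $(\mu_n)$ is tight. To prove Theorem~\ref{thm:poly} we may therefore
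pass to a subsequence along which $\mu_n$ converges to a probability measure
$\mu$, and show that $\mu=\mu_L$.

\subsection{Unipotent invariance modulo a normal subgroup}
The next proposition combines the roles of \cite[Propositions~3.5 and~4.9]{Shin}.
The shift of the parameter in its proof goes back to \cite[\S3]{ShahAnalytic}.
Note that the hypothesis always holds for $H=\{e\}$.

\begin{prop}\label{prop:invariance}
Let $H\ne L$ be a closed connected normal subgroup of $L$ in which $H\cap\Gamma$
is a lattice, and let $\mu_H$ be the $H$-invariant probability measure on $Hx_0$.
Suppose that $\mu$ is an average of measures of the form $g\mu_H$, $g\in L$. Then
$\mu$ is invariant under $\exp(\R Z)$ for some $Z\in\fn\setminus\Lie(H)$.
\end{prop}

\begin{proof}
The orbit $Hx_0$ is closed \cite[Theorem~1.13]{Raghunathan} and has smaller
dimension than $X$. Since $Gx_0$ is dense, $G\not\subset H$. The algebras
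$\Lie(G_i)$ are simple, so the ideal $\Lie(G)\cap\Lie(H)$ of $\Lie(G)$ equals
$\bigoplus_{i\notin J}\Lie(G_i)$ for a nonempty set $J$ of indices. Put
\[
 \zeta=\max_{i\in J}\zeta_i,\qquad
 Z=\sum_{i\in J,\ \zeta_i=\zeta}Y_i\ \in\ \fn\setminus\Lie(H).
\]

As $H$ is normal, $g\mu_H$ is the unique $H$-invariant probability measure on
$Hgx_0$. So for $f\in C_c(X)$ the formula $\bar f(gx_0)=\int f(gx)\,d\mu_H(x)$
defines a bounded $H$-invariant function on $X$. It inherits uniform continuity
from $f$, in the sense that $\sup_x|\bar f(gx)-\bar f(x)|\to0$ as $g\to e$. The
functions $f$ and $\bar f$ have the same integral against each $g\mu_H$, and hence
against $\mu$ and against each translate of $\mu$. It therefore suffices to show
that, for $r\in\R$,
\begin{equation}\label{eq:inv}
 \int\bar f(\exp(rZ)x)\,d\mu(x)=\int\bar f\,d\mu .
\end{equation}

Let $\delta_n=re^{(1/2-\zeta)t_n}$, which tends to $0$. Write
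$h=\eta e^{-t_n/2}$, and let $R_{n,i}$ be the $\fn_i$-component of $R_n$. Then
$\Theta_n(\eta+\delta_n)=\bigl(\prod_i\exp Z_{n,i}(\eta)\bigr)\Theta_n(\eta)$,
where
\[
 Z_{n,i}(\eta)=e^{\zeta_it_n}\bigl(R_{n,i}(h+re^{-\zeta t_n})-R_{n,i}(h)\bigr)
 =re^{(\zeta_i-\zeta)t_n}\bigl(Y_i+o(1)\bigr)
\]
uniformly for $\eta\in I$. The factors of this product commute. Those with
$i\notin J$ lie in $H$, and the product of the others tends to $\exp(rZ)$. Thus
\[
 \bar f\bigl(\Theta_n(\eta+\delta_n)x_0\bigr)
 =\bar f\bigl(\exp(rZ)\Theta_n(\eta)x_0\bigr)+o(1)
\]
uniformly on $I$. The integral over $I$ of the left side is
$\int\bar f\,d\mu_n+O(|\delta_n|)$. Letting $n\to\infty$ gives \eqref{eq:inv}.
\end{proof}

\section{Equidistribution of limit measures}\label{sec:equi}

\subsection{Three bounded directions give a closed orbit}
Let $K$ be the maximal compact subgroup of $G$ formed by the orthogonal matrices,
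and let $\fs\subset\Lie(G)$ be the space of symmetric matrices. Then $D_i\in\fs$
and $G=K\exp(\fs)=KP^-=P^-K$. The group $G$ acts on the right on
\[
 M=K\backslash G=\prod_i\HH^{n_i},
\]
where each factor has curvature $-1$. We put $o=K$ and identify $T_oM$ with $\fs$.
For $g=(g_i)\in G$, the $i$-th coordinate of the path $t\mapsto Ka(t)g$ is a
geodesic of speed $\zeta_i$. Its forward endpoint is $\cI_i(g_i)$, under the usual
identification of $P_i^-\backslash G_i$ with $\partial\HH^{n_i}$.

\begin{prop}\label{prop:three}
Let $V$ be a representation of $G$, let $v\in V$, and let $F$ be the stabilizer of
$v$ in $G$. Suppose that $q_1,q_2,q_3\in G$ satisfy $q_jv\in V^{0-}$, and that for
each $i$ the three points $\xi^j=\cI(q_j)$ have distinct $i$-th coordinates. Then
$Gv$ is closed, and the centralizer of $F^\circ$ in $G$ is compact.
\end{prop}

\begin{proof}
By Weyl's unitary trick, $V$ has an inner product for which $K$ acts by orthogonal
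operators and $\fs$ by symmetric ones. Define $\Phi:M\to\R$ by
$\Phi(Kg)=\norm{gv}^2$.

\smallskip
\emph{Step 1: $\Phi$ attains its minimum.}
Let $U_j$ be the vector field on $M$ whose $i$-th component has length $\zeta_i$
and points towards $\xi^j_i$. Every point of $M$ has the form $Kpq_j$ with
$p\in P^-$, and the trajectory of $U_j$ through that point is $Ka(t)pq_j$. Since
$pq_jv\in V^{0-}$ and the eigenspaces of $A$ are orthogonal,
$\norm{a(t)pq_jv}^2$ is nonincreasing in $t$. So $U_j\Phi\le0$ everywhere, and the
field $U=U_1+U_2+U_3$ also satisfies $U\Phi\le0$.

Consider the proper function $B(y)=\sum_i\cosh d(o_i,y_i)$ on $M$. We claim that
\begin{equation}\label{eq:drift}
 UB\le C_0-B
\end{equation}
for a constant $C_0$. We compute in one factor, dropping the index $i$. In the
hyperboloid model $\cosh r=\langle o,y\rangle$, where $r=d(o,y)$. Represent
$\xi^j$ by a null vector with $\langle o,\xi^j\rangle=1$. The unit vector at $y$
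pointing towards $\xi^j$ is $\xi^j/\langle y,\xi^j\rangle-y$. So the derivative of
$\cosh r$ in that direction is
\[
 \frac1{\langle y,\xi^j\rangle}-\cosh r
 =\frac{1}{\cosh r-\sinh r\cos\theta_j}-\cosh r,
\]
where $\theta_j$ is the angle at $o$ between $\xi^j$ and a ray from $o$ through
$y$. The fraction is always at most $e^r\le2\cosh r$. Since the $\xi^j$ are
distinct, there is $\theta\in(0,\pi/2)$, independent of $y$, such that
$\theta_j\ge\theta$ for at least two values of $j$. For these the fraction is at
most $1/(1-\cos\theta)$. The sum of the three derivatives is therefore at most
$2/(1-\cos\theta)-\cosh r$. Multiplying by $\zeta_i\ge1$ and summing over $i$
gives \eqref{eq:drift}.

The field $U$ is smooth and bounded, so its flow is defined for all time. By
\eqref{eq:drift}, every forward trajectory meets the compact set
$\{B\le C_0+1\}$. As $\Phi$ does not increase along trajectories, its minimum on
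this set is its minimum on $M$.

If the minimum is attained at $Kg$, replace $v$ by $gv$ and $q_j$ by $q_jg^{-1}$.
This affects neither the hypothesis nor the conclusion. So from now on $v$ is a
shortest vector in $Gv$.

\smallskip
\emph{Step 2: the centralizer is compact.}
Multiplying $q_j$ on the left by an element of $P^-$, we may assume that
$q_j\in K$. Then $q_jv\in V^{0-}$ is also a shortest vector in $Gv$. It has no
component contracted by $a(t)$, since otherwise $a(1)q_jv$ would be shorter. Hence
$A$ fixes $q_jv$, that is, $q_j^{-1}Aq_j\subset F^\circ$.

If $z\in G$ centralizes $F^\circ$, then $q_jzq_j^{-1}$ commutes with $A$ and so
lies in $P^-$. This says that $z$ fixes $\xi^j$. In each factor, $z$ thus fixes the
vertices of the ideal triangle $\xi^1_i\xi^2_i\xi^3_i$, and hence its center. The
centralizer of $F^\circ$ is therefore a closed subgroup of $G$ fixing a point of
$M$, so it is compact.

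\smallskip
\emph{Step 3: the orbit is closed} (cf.\ \cite{KempfNess,RS}).
Let $\fs'$ be the orthogonal complement of $\fs\cap\Lie(F)$ in $\fs=T_oM$. In a
given coset $gF$, choose an element that moves $o$ the least, and write it as
$\kappa\exp Z$ with $\kappa\in K$ and $Z\in\fs$. Then $o$ is a point of the orbit
$oF$ nearest to $o\exp Z$, so $Z\in\fs'$ by the first variation formula. This shows
that $Gv=K\exp(\fs')v$.

For a unit vector $Z\in\fs'$ we have $Zv\ne0$. The function
$t\mapsto\norm{\exp(tZ)v}^2$ thus has second derivative
$4\norm{\exp(tZ)Zv}^2>0$, and its minimum is at $t=0$. By compactness there is
$c>0$ such that $\norm{\exp(Z)v}^2\ge\norm v^2+c$ for all such $Z$. By convexity,
$\norm{\exp(tZ)v}^2\ge ct$ for $t\ge1$. So the map
$(\kappa,Z)\mapsto\kappa\exp(Z)v$ is proper on $K\times\fs'$, and its image $Gv$ is
closed.
\end{proof}

\begin{cor}\label{cor:null}
Under the hypotheses of Theorem~\ref{thm:main}, $|E|=0$.
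\end{cor}

\begin{proof}
Otherwise, since $\mathscr H$ is countable, $\psi^{-1}(\Delta_H)$ has positive
measure for some $H\in\mathscr H$ with $Gp_H\ne\{p_H\}$. Choose a density point of
this set at which all the derivatives $(\cI_i\circ\psi_i)'$ are nonzero. On a
neighbourhood of that point every $\cI_i\circ\psi_i$ is injective. The values of
$\psi$ at three distinct points of $\psi^{-1}(\Delta_H)$ in this neighbourhood
satisfy the hypothesis of Proposition~\ref{prop:three} for $v=p_H$. So $Gp_H$ is
closed, and the center of $N^1_G(H)^\circ$ is compact and hence contains no
nontrivial connected $\R$-split torus. Thus $H\in\mathscr H_0$, contrary to
\eqref{eq:avoid}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}\label{sec:polyproof}
Let $W$ be a nontrivial closed connected subgroup of $N$. Its elements are
$\Ad_L$-unipotent. For $H\in\mathscr H$ put
\[
 \mathcal N(H,W)=\{g\in L:g^{-1}Wg\subset H\},\qquad
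 \mathcal S(H,W)=\bigcup_{H'\in\mathscr H,\ H'\subsetneq H}\mathcal N(H',W).
\]
We need Ratner's theorem and the linearization theorem in the following forms.

\begin{thm}[{\cite{Ratner}; see \cite[Theorem~2.2]{MozesShah}}]\label{thm:Ratner}
Let $\nu\ne\mu_L$ be a $W$-invariant probability measure on $X$. There is
$H\in\mathscr H$ with $\nu(\mathcal N(H,W)x_0)>0$ and $\nu(\mathcal S(H,W)x_0)=0$.
Almost every $W$-ergodic component of the restriction of $\nu$ to
$\mathcal N(H,W)x_0$ has the form $g\mu_H$ with $g\in\mathcal N(H,W)$.
\end{thm}

\begin{thm}[{\cite[Theorem~3.4]{DM}, \cite[Theorem~4.1]{Shah96}}]\label{thm:lin}
Let $H\in\mathscr H$. The orbit $\Gamma p_H$ is closed and discrete in $V_L$. Given
$d\ge1$, $\varepsilon>0$ and a compact set
$C\subset(\mathcal N(H,W)\setminus\mathcal S(H,W))x_0$, there are $\beta>0$ and an
open set $\Psi\supset C$ in $X$ such that every $\Theta\in\mathcal P_d$ satisfies at
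least one of the following:
\begin{enumerate}
\item $\sup_{\eta\in I}\norm{\Theta(\eta)v}\le\beta$ for some $v\in\Gamma p_H$;
\item $|\{\eta\in I:\Theta(\eta)x_0\in\Psi\}|<\varepsilon$.
\end{enumerate}
\end{thm}

Let $\mu=\lim\mu_n$ be as in Section~\ref{sec:nondiv}, and suppose that
$\mu\ne\mu_L$. Take for $W$ the identity component of the stabilizer of $\mu$ in
$N$. It is nontrivial, by Proposition~\ref{prop:invariance} applied to the trivial
subgroup. Let $H\in\mathscr H$ be given by Theorem~\ref{thm:Ratner}. Choose a compact
set $C\subset(\mathcal N(H,W)\setminus\mathcal S(H,W))x_0$ with $\mu(C)>0$, and apply
Theorem~\ref{thm:lin} with $\varepsilon=\mu(C)/2$.

Since $\Psi$ is open, $\liminf\mu_n(\Psi)\ge\mu(\Psi)\ge2\varepsilon$. So for large
$n$ alternative (2) fails for $\Theta_n$, and there is $v_n\in\Gamma p_H$ with
\[
 \sup_{\eta\in I}\norm{\Theta_n(\eta)v_n}\le\beta .
\]
By Proposition~\ref{prop:expansion} the $v_n$ are bounded. Along a subsequence they
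are therefore equal to a single vector $v=\gamma p_H$, with $\gamma\in\Gamma$. Taking
$\eta=0$, we see that $a(t_n)g_nv$ is bounded. The components of $g_nv$ in the
expanded eigenspaces of $A$ must then tend to $0$, and so
$\psi(s_0)v\in V_L^{0-}$. Now $v$ is a nonzero multiple of $p_{\gamma H\gamma^{-1}}$,
and $\gamma H\gamma^{-1}\in\mathscr H$. As $s_0\notin E$, it follows that $G$
fixes $v$.

The set $\Gamma G=(G\Gamma)^{-1}$ is dense in $L$, so
$Lv\subset\overline{\Gamma Gv}=\Gamma p_H$. Since $L$ is connected and $\Gamma p_H$
is discrete, $L$ fixes $v$. Hence $L$ fixes $p_H$, and $H$ is normal in $L$. Because
$\mathcal N(H,W)$ is nonempty, this forces $W\subset H$ and $\mathcal N(H,W)=L$.
By Theorem~\ref{thm:Ratner}, $\mu$ is then an average of measures $g\mu_H$.
Proposition~\ref{prop:invariance} now gives a one-parameter subgroup of $N$ that
preserves $\mu$ and is not contained in $H$. But any such subgroup lies in
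$W\subset H$. This contradiction proves that $\mu=\mu_L$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}\label{sec:local}
The set $E$ is null by Corollary~\ref{cor:null}. Write $h=\eta e^{-t_n/2}$ and
$\rho_n(h)=\varphi(s_n+h)-\varphi(s_n)-R_n(h)$. By \eqref{eq:chart},
\[
 a(t_n)\psi(s_n+h)=\bigl[a(t_n)p(s_n+h)a(-t_n)\bigr]\cdot
 \exp\bigl(\Ad(a(t_n))\rho_n(h)\bigr)\cdot\Theta_n(\eta).
\]
The first two factors tend to $e$ uniformly for $\eta\in I$. For the first, this
holds because $p(s_n+h)\to e$ and the operators $\Ad(a(t))$, $t\ge0$, are uniformly
bounded on $\Lie(P^-)$. For the second, Taylor's theorem and the continuity of
$\varphi^{(l)}$ give $\rho_n(h)=o(e^{-lt_n/2})$, while $\Ad(a(t_n))$ has norm
$O(e^{\zeta_1t_n})$ on $\fn$ and $l\ge2\zeta_1$. Since $f$ is uniformly continuous,
the integral in Theorem~\ref{thm:local} equals $\int f\,d\mu_n+o(1)$. It tends to
$\int f\,d\mu_L$ by Theorem~\ref{thm:poly}. \qed

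\subsection{Proof of Theorem~\ref{thm:main}}
Let $t_n\to\infty$. Put $f_n(s)=f(a(t_n)\psi(s)x_0)$ for $s\in I$, and $f_n(s)=0$
otherwise. Shifting the variable by at most $e^{-t_n/2}$ changes the integral of
$f_n$ over $I$ by at most $e^{-t_n/2}\norm f_\infty$. Hence
\[
 \int_0^1f_n(s)\,ds
 =\int_0^1\Bigl(\int_0^1f_n(s+\eta e^{-t_n/2})\,d\eta\Bigr)ds+o(1).
\]
The inner integral is bounded by $\norm f_\infty$. By Theorem~\ref{thm:local},
applied to the constant sequence $s_n=s$, it tends to $\int f\,d\mu_L$ for almost
every $s$. Dominated convergence finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem{DM}
S.~G. Dani and G.~A. Margulis,
\emph{Limit distributions of orbits of unipotent flows and values of quadratic forms},
I.~M. Gel'fand Seminar, Adv. Soviet Math. 16, Part 1, Amer. Math. Soc., 1993, 91--137.

\bibitem{DE}
A.~Douady and C.~J. Earle,
\emph{Conformally natural extension of homeomorphisms of the circle},
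Acta Math. 157 (1986), 23--48.

\bibitem{KLM}
M.~Kapovich, B.~Leeb and J.~Millson,
\emph{Convex functions on symmetric spaces, side lengths of polygons and the stability
inequalities for weighted configurations at infinity},
J. Differential Geom. 81 (2009), 297--354.

\bibitem{Kempf}
G.~R. Kempf, \emph{Instability in invariant theory},
Ann. of Math. 108 (1978), 299--316.

\bibitem{KempfNess}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces},
Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979,
233--243.

\bibitem{MozesShah}
S.~Mozes and N.~A. Shah,
\emph{On the space of ergodic invariant measures of unipotent flows},
Ergodic Theory Dynam. Systems 15 (1995), 149--159.

\bibitem{Raghunathan}
M.~S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{Ratner}
M.~Ratner, \emph{On Raghunathan's measure conjecture},
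Ann. of Math. 134 (1991), 545--607.

\bibitem{RichardShah}
R.~Richard and N.~A. Shah,
\emph{Geometric results on linear actions of reductive Lie groups for applications to
homogeneous dynamics}, arXiv:1305.6557.

\bibitem{RS}
R.~W. Richardson and P.~J. Slodowy,
\emph{Minimum vectors for real reductive algebraic groups},
J. London Math. Soc. (2) 42 (1990), 409--429.

\bibitem{Shah96}
N.~A. Shah,
\emph{Limit distributions of expanding translates of certain orbits on homogeneous
spaces}, Proc. Indian Acad. Sci. Math. Sci. 106 (1996), 105--125.

\bibitem{ShahAnalytic}
N.~A. Shah,
\emph{Limiting distributions of curves under geodesic flow on hyperbolic manifolds},
Duke Math. J. 148 (2009), 251--279.

\bibitem{ShahSmooth}
N.~A. Shah,
\emph{Asymptotic evolution of smooth curves under geodesic flow on hyperbolic
manifolds}, Duke Math. J. 148 (2009), 281--304.

\bibitem{ShahDirichlet}
N.~A. Shah,
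\emph{Equidistribution of expanding translates of curves and Dirichlet's theorem on
Diophantine approximation}, Invent. Math. 177 (2009), 509--532.

\bibitem{ShahLYang}
N.~A. Shah and L.~Yang,
\emph{Equidistribution of curves in homogeneous spaces and Dirichlet's approximation
theorem for matrices}, Discrete Contin. Dyn. Syst. 40 (2020), 5247--5287.

\bibitem{ShahPYang}
N.~A. Shah and P.~Yang,
\emph{Equidistribution of non-uniformly stretching translates of shrinking smooth curves
and weighted Dirichlet approximation}, Math. Z. 308 (2024), Paper No.~60.

\bibitem{ShahPYangDeg}
N.~A. Shah and P.~Yang,
\emph{Equidistribution of expanding degenerate manifolds in the space of lattices},
Proc. Lond. Math. Soc. 129 (2024), e12634.

\bibitem{Shin}
Y.~Shin,
\emph{Equidistribution of expanding translates of smooth curves in homogeneous spaces
under the action of a product of $\SO(n,1)$'s}, arXiv:2511.04799.

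\bibitem{SolanTamam}
O.~N. Solan and N.~Tamam,
\emph{Geometric interpretation of quantitative instability}, arXiv:2209.01475.

\bibitem{LYang}
L.~Yang,
\emph{Equidistribution of expanding translates of curves in homogeneous spaces with the
action of $(\SO(n,1))^k$}, Acta Math. Sin. (Engl. Ser.) 38 (2022), 205--224.

\bibitem{PYang}
P.~Yang,
\emph{Equidistribution of expanding translates of curves and Diophantine approximation
on matrices}, Invent. Math. 220 (2020), 909--948.

\end{thebibliography}

\end{document}
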